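\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\I{\mathsf c}
\def\ep{\epsilon}
\def\val{\operatorname{val}}
\def\per{\operatorname{per}}

\begin{document}
\title[Optimal modulus of continuity]{The optimal modulus of continuity of Floer invariants in the symplectic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regularly spectral invariants and boundary depth depend on the symplectic form, when its cohomology class may move and the Hamiltonian may be degenerate. For a $C^k$ Hamiltonian, $k\ge2$, on a closed symplectic $2n$-manifold, these invariants and all other bar lengths are H\"older continuous in the form, with exponent $k/(k+2n-1)$. The coefficients lie in a Novikov field of several variables, which can be taken to be the usual one when the two forms have the same kernel on spherical classes. The exponent is optimal for every $k\geq 2$ and $n\ge2$. For smooth Hamiltonians every exponent below $1$ holds, and no better modulus does. In particular, J.~Zhang's Lipschitz estimate for aspherical manifolds does not extend to all smooth Hamiltonians on all closed manifolds.
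\end{abstract}
\maketitle

\section{Introduction}

Floer theory \cite{F89,HS95} attaches to a Hamiltonian $H$ on a closed symplectic manifold $(M^{2n},\omega)$ a chain complex filtered by action. The filtration produces the spectral invariants $\rho(a,H;\omega)$ \cite{Oh05} and the lengths $\beta_1(H;\omega)\ge\beta_2(H;\omega)\ge\cdots$ of the finite bars \cite{UZ16}. The largest length $\beta_1$ is the boundary depth \cite{Ush13}. All these numbers are Lipschitz in $H$. We study their dependence on $\omega$.

This problem was posed by Zhang \cite{Zh}. For non-degenerate $H$, his Theorem 1.1 is a Lipschitz estimate for $\rho$ and $\beta_1$ when $\pi_2(M)=0$, and his Corollary 1.2 treats $b_2(M)=1$. For other manifolds \cite{Zh} offers only upper semicontinuity of spectral invariants and leaves boundary depth open. The natural hope is a Lipschitz estimate for every closed $M$ and every smooth $H$. We show that this is false and find its exact replacement.

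Since the Novikov field changes with $[\omega]$, we first fix the coefficients. Let $\K$ be a field, and let $H_2^S(M)$ be the image of $\pi_2(M)$ in $H_2(M;\Z)/{\rm Tor}$. Fix a subgroup $\Pi\le H^S_2(M)$ such that $\Gamma=H_2^S(M)/\Pi$ is torsion-free. For a symplectic form $\omega$ vanishing on $\Pi$, put
\[
\Lambda_\omega=\Big\{\sum_{A\in\Gamma}a_AT^A \;\Big|\; a_A\in\K,\ \#\{A\mid a_A\ne0,\ \omega(A)\le C\}<\infty\text{ for all }C\Big\}.
\]
This is a domain with valuation $\val_\omega=\min\{\omega(A)\mid a_A\neq0\}$. All our invariants are taken over its completed fraction field $\F_\omega$.

The choice $\Pi=0$ serves all forms at once. If instead $\Pi$ is the kernel of $[\omega]$ on $H_2^S(M)$, then $\F_\omega$ is the usual Novikov field and we obtain the \emph{usual invariants}. Thus our estimates apply to the usual invariants of any two forms with the same kernel, and almost every cohomology class has trivial kernel. We make no claim about the usual invariants of two forms with different kernels.

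\subsection{H\"older continuity on general manifolds}
We write $|\cdot|$ for the $C^0$-norm of a form, and $\|H\|_{C^k}=\max_t\|H_t\|_{C^k(M)}$.

\begin{theorem}\label{main}
Let $(M^{2n},\omega)$ be a closed symplectic manifold, $k\ge2$ an integer and $B>0$. There are $C,\ep>0$ with the following property. Let $H$ be any Hamiltonian with $\|H\|_{C^k}\le B$, let $\omega'$ be a closed $2$-form with $|\omega-\omega'|\le\ep$, and let both forms vanish on $\Pi$. Then
\begin{itemize}
\item[(i)] $|\rho(a,H;\omega)-\rho(a,H;\omega')|\le C\,|\omega-\omega'|^{\frac{k}{k+2n-1}}$ for all $0\ne a\in H_*(M;\K)$;
\item[(ii)] $|\beta_j(H;\omega)-\beta_j(H;\omega')|\le C\,|\omega-\omega'|^{\frac{k}{k+2n-1}}$ for all $j\ge1$.
\end{itemize}
The constants do not depend on $\Pi$, and are locally uniform in $\omega$ for the $C^\infty$ topology.
\end{theorem}

For smooth $H$, every exponent below $1$ is therefore valid. The same method gives exponent $1$ in two situations, each of which contains the two Lipschitz results of \cite{Zh}.

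\begin{theorem}\label{lip}
The estimates of Theorem \ref{main} hold with exponent $1$ if
\begin{itemize}
\item[(a)] $H$ is smooth and non-degenerate for $\omega$, with $C$ and $\ep$ depending on $H$; or
\item[(b)] $\|H\|_{C^2}\le B$ and $[\omega']$ is a multiple of $[\omega]$ on $H_2^S(M)$.
\end{itemize}
\end{theorem}

\subsection{Optimality}
Part (b) covers all surfaces. In every higher dimension, Theorem \ref{main} cannot be improved, even for a single Hamiltonian.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $M=K3\times\T^{2n-4}$. There are a family $\omega_\tau=\omega+\tau\alpha$ of symplectic forms, a subgroup $\Pi$ and a class $a$ with the following property. Let $\I$ be either $\rho(a,\cdot\,;\cdot)$ or $\beta_1$, let $k\in\{2,3,\dots,\infty\}$, and let $\varpi$ be a positive function such that, as $\tau\to0^+$,
\[
\varpi(\tau)=o\big(\tau^{\frac k{k+2n-1}}\big)\ \text{ if }k<\infty,\qquad
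\varpi(\tau)=o(\tau^\gamma)\text{ for all }\gamma<1\ \text{ if }k=\infty .
\]
Then there are $H\in C^k(\R/\Z\times M)$ and $\tau_i\to0^+$ such that
\[
\frac{|\I(H;\omega_{\tau_i})-\I(H;\omega)|}{\varpi(\tau_i)}\to\infty
\qquad\text{and}\qquad
\frac{|\I(H;\omega_{\tau_i})-\I(H;\omega_{\tau_i/2})|}{\varpi(\tau_i)}\to\infty .
\]
In the second limit both terms are the usual invariants.
\end{theorem}

Taking $k=\infty$ and $\varpi(\tau)=\tau$ gives smooth Hamiltonians for which the Lipschitz estimate fails.

The exponent has a simple origin. A perturbation of $H$ of size $r^k$ can build a corridor of almost periodic orbits, of width $r$ and length $r^{1-2n}$. The orbit that carries an invariant can be pushed to the far end of the corridor, and its capping then acquires $\alpha$-area of order $r^{1-2n}$. This changes the action by $r^k$ when $\tau\approx r^{k+2n-1}$.

\begin{remark}[Foundations]
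We count solutions of Floer equations along which the symplectic form changes; Section \ref{ss-fcc} states what is used. For semipositive $(M,\omega)$ this is classical Floer theory, and our results are unconditional. This covers all manifolds of dimension at most six and the manifolds of Theorem \ref{sharp}. Otherwise the counts must be virtual \cite{Par,BX}. Those constructions are written for a fixed symplectic form, and we do not redo them. In that case Theorems \ref{main} and \ref{lip} are conditional on this input, which \cite{Zh} also uses.
\end{remark}

Several ingredients come from earlier work. Reduced perturbations and variant Floer complexes are from \cite{Zh}, and rest on an energy estimate of L\^e and Ono \cite{LO95,Ono06}. We make them quantitative at a scale $r$. Related invariance results under deformation of the form are in \cite{BR,Gong,Sun}. Counting almost critical points by polynomial approximation is Yomdin's method \cite{YC}. It was applied to Morse barcodes in \cite{BPP}, and averaging over perturbations is used to count Floer bars in \cite{CGG}. Concavity of sums of non-Archimedean singular values is familiar from $p$-adic differential equations \cite{Ked}. To our knowledge, the argument across scales in Section \ref{sec-main} and the examples in Section \ref{sec-sharp} are new.

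\subsection{Outline of the paper}
Section \ref{pre} fixes conventions. Section \ref{sec-red} approximates $H$ at each scale and reduces the perturbation of $\omega$. Section \ref{sec-en} proves an energy estimate, which Section \ref{sec-var} uses to replace the Floer complexes of nearby forms by one complex with a moving filtration. Theorems \ref{main} and \ref{lip} are proved in Section \ref{sec-main}, and Theorem \ref{sharp} in Section \ref{sec-sharp}.

\section{Preliminaries}\label{pre}

\subsection{Floer chain complex}\label{ss-fcc}
Fix an $\omega$-compatible $J_0$ and the associated metric. All almost complex structures $J$ below are so close to $J_0$ that $\omega(v,Jv)\ge\frac34|v|^2$ and $|Jv|\le2|v|$. We consider $\omega_\tau=\omega+\tau\alpha$, where $\alpha$ is closed and vanishes on $\Pi$, $|\alpha|\le1$, and $|\tau|\le\frac18$. Each $\omega_\tau$ tames each $J$. Along a loop, $\|\cdot\|$ is the $L^2$-norm. The letters $C,c$ denote positive constants that may change from line to line. In Sections \ref{sec-red}--\ref{sec-main} they depend only on $(M,\omega)$, $k$ and $B$, unless we say otherwise.

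A capped loop is $\bar z=[z,w]$, where two cappings are identified if they differ by an element of $\Pi$. We use the conventions
\[
\omega(\cdot,X_H)=dH,\qquad \A_{H,\omega}(\bar z)=-\int w^*\omega+\int_0^1H_t(z(t))\,dt,\qquad T^A\bar z=\bar z\#A .
\]
Call $H$ non-degenerate if all fixed points of its time-one map $\phi_H$ are non-degenerate. Its Floer complex is then the $\Z/2$-graded $\F_\omega$-vector space with one capping $\bar x_i$ of each contractible orbit as a basis. The filtration is $\ell(\sum\lambda_i\bar x_i)=\max_i(\A_{H,\omega}(\bar x_i)-\val_\omega\lambda_i)$.

We use solutions, on the cylinder or the plane, of
\begin{equation}\label{floer}
\partial_su+J(\partial_tu-X_s(t,u))=0,\qquad E(u)=\iint|\partial_su|^2<\infty .
\end{equation}
Near each cylindrical end, $X_s$ is the vector field of a non-degenerate Hamiltonian for one of the forms $\omega_\tau$. Our only input is the following. When $E(u)$ is bounded in terms of the $\omega_\tau$-area of the homology class of $u$, counting solutions defines differentials, continuation maps and PSS maps over $\Lambda_{\omega_\tau}$, together with the usual chain homotopies.

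For semipositive $\omega$ this is the construction of \cite{HS95,PSS96}. Semipositivity enters it only through the absence of $J$-spheres of negative Chern number, so it serves all the $\omega_\tau$. The small perturbations needed for transversality do not affect our estimates, and we suppress them.

\subsection{Some symplectic invariants}
Let $\Gamma_0\le\Gamma$ be the kernel of $\omega$. A splitting $\Gamma=\Gamma_0\oplus\omega(\Gamma)$ identifies $\F_\omega$ with a Novikov field over the rational function field $\K(\Gamma_0)$, so the theory of \cite{UZ16} applies. A filtered complex has an orthogonal basis
\begin{equation}\label{svd}
y_1,\dots,y_m,\quad\partial y_1,\dots,\partial y_m,\quad z_1,\dots,z_l,\qquad \partial z_i=0 .
\end{equation}
Orthogonality means that $\ell$ of a linear combination is the maximum of $\ell$ over its terms. The numbers $\beta_j=\ell(y_j)-\ell(\partial y_j)$ are listed in decreasing order, and $\beta_j=0$ for $j>m$. The spectral number of a cycle is the minimum of $\ell$ on its homology class. It equals $\ell$ of the component of the cycle in the span of the $z_i$. For a cycle representing ${\rm PSS}(a)$ it is $\rho(a,H;\omega)$.

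A $\delta$-quasiequivalence consists of chain maps in both directions that raise $\ell$ by at most $\delta$, and are inverse up to homotopies that raise $\ell$ by at most $2\delta$. It changes each $\beta_j$ by at most $2\delta$ \cite[Section 8]{UZ16}, and the spectral numbers of corresponding classes by at most $\delta$.

From now on $\I$ stands for any of $\rho(a,\cdot\,;\cdot)$ and $\beta_j$. For every symplectic form $\omega'$,
\begin{equation}\label{hofer}
|\I(H;\omega')-\I(H';\omega')|\le2\|H-H'\|_{C^0},\qquad \I(0;\omega')=0 .
\end{equation}
This defines $\I$ for all continuous $H$. It is unchanged by reparametrizing time.

\section{Reduced perturbation}\label{sec-red}

\begin{dfn}
Let $0<\delta\le r$ and $0<b\le1$. A Hamiltonian $G$ is \emph{$(r,\delta,b)$-isolated} if $\{x\mid d(\phi_G(x),x)\le\delta\}$ is a union of sets $Z_i$ of diameter at most $r$, at mutual distances at least $br$.
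\end{dfn}

We always assume $r\le r_0$ for a small constant $r_0$.

\begin{prop}\label{reduce}
Let $G$ be smooth and $(r,\delta,b)$-isolated, with $\|G\|_{C^2}\le B$. There is a function $\Theta$ on capped loops such that $\Theta(\bar z\#A)=\Theta(\bar z)+\alpha(A)$ and
\[
\Big|\Theta(\bar z)-\int w^*\alpha\Big|\le Cr(1+\|\dot z\|),\qquad
|d\Theta_{\bar z}(v)|\le\frac C{b^2\delta}\,\|v\|\,\|\dot z-X_G\| .
\]
\end{prop}

\begin{proof}
Call a loop $z$ an approximate orbit if $\|\dot z-X_G\|\le\delta':=cb\delta$. The maps $\phi_G^t$ are uniformly bi-Lipschitz, so such a loop satisfies $d(z(t),\phi^t_G(z(0)))\le C\delta'$. It also satisfies $d(z(t),z(t'))\le C|t-t'|+\delta'$. For small $c$, it follows that $z(0)$ lies in some $Z_i$.

Let $\mathcal N_i\subset\R/\Z\times M$ be the union of the graphs of the approximate orbits starting in $Z_i$. By the same estimates, the $\mathcal N_i$ are at mutual distances at least $cbr$. Moreover, $\mathcal N_i$ lies within $Cr$ of the graph of a smooth loop $z_i$ with $|\dot z_i|\le C$, obtained by closing up one trajectory from $Z_i$.

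Contract the tube $\{d(x,z_i(t))\le C'r\}$ onto this graph along geodesics in $M$. The contraction has bounded differential and speed at most $Cr$, and $\alpha$ vanishes on the one-dimensional graph. The homotopy formula therefore gives a primitive $\sigma_i$ of $\alpha$ on the tube with $|\sigma_i|\le Cr$. Choose cut-off functions $\chi_i$ with disjoint supports in these tubes, equal to $1$ near $\mathcal N_i$, with $|d\chi_i|\le C/(br)$. Put $\sigma=\sum\chi_i\sigma_i$. Then $\alpha'=\alpha-d\sigma$ vanishes on every $\mathcal N_i$, and $|\alpha'|\le C/b$.

Let $\Theta(\bar z)$ be $\int w^*\alpha$ minus the integral of $\sigma$ over the graph of $z$. The first two assertions are clear. We have $d\Theta(v)=\int_0^1\alpha'(v,\partial_t+\dot z)\,dt$. This vanishes if $z$ is an approximate orbit. Otherwise it is bounded by
\[
\frac Cb\|v\|(1+\|\dot z-X_G\|)\le\frac C{b\delta'}\|v\|\,\|\dot z-X_G\|.\qedhere
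\]
\end{proof}

Every Hamiltonian can be made isolated at every scale.

\begin{prop}\label{approx}
Let $H$ be smooth, with $\|H\|_{C^k}\le B$ and $H_t=0$ for $t\in[\frac12,1]$. There is $b>0$, depending only on $(M,\omega)$, $k$ and $B$, such that for each $r\le r_0$ there is a smooth non-degenerate $(r,br^{k-1},b)$-isolated Hamiltonian $G$ with
\[
\|G-H\|_{C^0}\le Cr^k,\qquad\|G\|_{C^2}\le C,\qquad\#{\rm Fix}(\phi_G)\le Cr^{-2n}.
\]
\end{prop}

\begin{proof}
We use two known facts.
\begin{itemize}
\item The part of the graph of a polynomial map $\R^{2n}\to\R^{2n}$ of degree at most $k$ that lies in a fixed ball can be covered by $C\eta^{-2n}$ balls of radius $\eta\le1$. The constant does not depend on the coefficients \cite[Chapter 5]{YC}.
\item (Lov\'asz local lemma \cite[Chapter 5]{AS}.) Consider finitely many events determined by independent random variables. Suppose that each has probability at most $p$ and shares variables with at most $D$ others, where $ep(D+1)\le1$. Then with positive probability none occurs.
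\end{itemize}

Let $\{x_j\}$ be a maximal $r$-separated set. The balls $B_j$ of radius $r$ about these points cover $M$, and there are at most $Cr^{-2n}$ of them. Let $y^j$ denote normal coordinates at $x_j$, divided by $r$. Fix a cut-off $\chi$ equal to $1$ on $\{|y|\le2\}$ and supported in $\{|y|\le3\}$. For independent $\xi_j$, uniformly distributed in the unit ball of $\R^{2n}$, put
\[
Q_\xi=\kappa r^k\sum_j\chi(y^j)\langle\xi_j,y^j\rangle ,
\]
where $\kappa$ is a small constant. Then $\|Q_\xi\|_{C^i}\le C\kappa r^{k-i}$ for $i\le2$. Let $\psi_\xi$ be the time-one map of $Q_\xi$. Define $G$ by running $Q_\xi$ during $[\frac12,1]$, so that $\phi_G=\psi_\xi\phi_H$. The two norm bounds hold for all $\xi$.

Fix $j$ and write $y=y^j$. If $d(\phi_H(x_j),x_j)$ exceeds a large multiple of $r$, then $\phi_G$ moves every point of $B_j$ by more than $r$, and we ignore $j$. Otherwise Taylor's formula gives, in normal coordinates on $B_j$,
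\[
r^{1-k}\big(\phi_H(x)-\psi_\xi^{-1}(x)\big)=P(y)+R(y,\xi).
\]
Here $P$ is a polynomial of degree at most $k-2$, and $R$ is bounded by $C$ and $C$-Lipschitz in $y$. By the variational equation, $\partial R/\partial\xi_j=\kappa(A_j+O(\kappa+r))$ for a constant orthogonal matrix $A_j$. Hence $G$ is non-degenerate for almost every $\xi$, by Sard's theorem. Also, with $\kappa$ now fixed,
\begin{equation}\label{prob}
{\rm Prob}\big(|P(y)+R(y,\xi)|\le\eta\big)\le C\eta^{2n}\qquad\text{for all }|y|\le1,\ \eta>0 .
\end{equation}

Let $0<\eta\le1$ and $E_j(\eta)=\{y\mid |y|\le1,\ |P(y)+R(y,\xi)|\le\eta\}$. On this set $|P|\le C$. By the first fact, there are at most $C\eta^{-2n}$ points $y_i$ in the unit ball, independent of $\xi$, such that every $y$ in that ball with $|P(y)|\le C$ satisfies $|y-y_i|+|P(y)-P(y_i)|\le\eta$ for some $i$. If $y\in E_j(\eta)$, this $y_i$ satisfies $|P(y_i)+R(y_i,\xi)|\le C'\eta$. Let $n_j(\eta)$ be the number of $i$ satisfying the last inequality.

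Then $E_j(\eta)$ is covered by $n_j(\eta)$ balls of radius $\eta$. By \eqref{prob}, the expectation of $n_j(\eta)$ is at most a constant $C_1$ \emph{independent of $\eta$}. The number of fixed points of $\phi_G$ in $B_j$ is at most $n_j^*=\liminf_{l\to\infty}n_j(1/l)$. By Fatou's lemma, $n_j^*$ also has expectation at most $C_1$.

The event $\max(n_j(\eta),n_j^*)>m$ has probability at most $2C_1/m$. It involves only those $\xi_i$ with $d(x_i,x_j)\le Cr$. By the local lemma there is an $m$, independent of $r$ and $\eta$, such that for some $\xi$ none of these events occurs and $G$ is non-degenerate. This bounds the number of fixed points.

For this $\xi$, the set $Z=\{x\mid d(\phi_G(x),x)\le c\eta r^{k-1}\}$ is covered by balls of radius $C\eta r$, at most $Cm$ of which meet any ball of radius $r$. Declare points of $Z$ equivalent if they are joined by a chain in $Z$ with steps shorter than $\eta r$. If $\eta$ was chosen small compared with $1/m$, no chain travels a distance $r/2$. So the equivalence classes have diameter at most $r$ and mutual distances at least $\eta r$. Take $b=\min(c,1)\eta$.
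\end{proof}

\section{Energy estimations}\label{sec-en}

\begin{dfn}
A \emph{Lyapunov pair} for $\omega_\tau$ consists of a time-dependent vector field $X$ and a function $\mathcal F$ on capped loops, such that $\mathcal F(\bar z\#A)=\mathcal F(\bar z)-\omega_\tau(A)$ and
\[
\Big|d\mathcal F(v)+\int_0^1\omega(v,\dot z-X)\,dt\Big|\le\tfrac18\|v\|\,\|\dot z-X\| .
\]
\end{dfn}

For any Hamiltonian $G'$, its $\omega_\tau$-Hamiltonian vector field and $\A_{G',\omega_\tau}$ form such a pair. For $G$ as in Proposition \ref{reduce}, put
\begin{equation}\label{Btau}
\B_\tau=\A_{G,\omega}-\tau\Theta,\qquad\tau_G=cb^2\delta .
\end{equation}
For small $c$ and $|\tau|\le\tau_G$, the pair $(X_G,\B_\tau)$ is also a Lyapunov pair for $\omega_\tau$. Here $X_G$ is taken with respect to $\omega$.

\begin{prop}\label{energy}
Let $(X_i,\mathcal F_i)$, $i=0,1,2$, be Lyapunov pairs for $\omega_\tau$ with
\[
|X_i|\le C,\qquad|X_i-X_j|\le\eta,\qquad|\mathcal F_i-\mathcal F_j|\le\eta'(1+\|\dot z\|).
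\]
Let $\kappa(s)$ be a path in the $2$-simplex with $|\kappa'|\le10$, which lies at a vertex for all $s$ outside a bounded set of measure at most $3$. Put $X_s=\sum\kappa_i(s)X_i$ and $\mathcal F_s=\sum\kappa_i(s)\mathcal F_i$. Then every solution of \eqref{floer} from $\bar x_-$ to $\bar x_+$ satisfies
\[
\mathcal F_{+\infty}(\bar x_+)-\mathcal F_{-\infty}(\bar x_-)\le-\tfrac14E(u)+C(\eta^2+\eta'+\eta'^2).
\]
If $\kappa$ is a constant vertex, the last term is absent.
\end{prop}

\begin{proof}
Put $z=u(s,\cdot)$ and $v=\partial_su$. Then $\dot z-X_i=Jv+(X_s-X_i)$, so
\[
d\mathcal F_i(v)\le-\tfrac12\|v\|^2+2\|v\|\,\|X_s-X_i\| .
\]
When $\kappa(s)$ is a vertex, this gives $\frac d{ds}\mathcal F_s(\bar z)\le-\frac12\|v\|^2$. For other $s$ we use $\sum\kappa_i'=0$ and $\|\dot z\|\le C+2\|v\|$ to get
\[
\frac d{ds}\mathcal F_s(\bar z)\le-\tfrac12\|v\|^2+2\eta\|v\|+C\eta'(1+\|v\|)\le-\tfrac14\|v\|^2+C(\eta^2+\eta'+\eta'^2).
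\]
Now integrate over $s$.
\end{proof}

\section{Variant Floer chain complexes}\label{sec-var}

Let $G$ be as in Proposition \ref{reduce} and non-degenerate. Consider its Floer differential $\partial$ for $\omega$, and the image $c_a$ under the PSS map of a Morse cycle representing $a$. Apply Proposition \ref{energy} to $(X_G,\B_\tau)$, and for $c_a$ also to the pair of the zero Hamiltonian. It shows that the coefficients of $\partial$ and $c_a$ lie in $\Lambda_{\omega_\tau}$ for every $|\tau|\le\tau_G$, and that $\partial$ decreases $\B_\tau$.

So the \emph{same} formal series define, for each such $\tau$, a complex $\mathcal C_\tau$ over $\F_{\omega_\tau}$ filtered by $\B_\tau$, and a cycle in it. Denote the spectral number of this cycle by $\hat\rho(\tau)$, the bar lengths by $\hat\beta_j(\tau)$, and any of these by $\hat\I(\tau)$.

\begin{prop}\label{compare}
For $|\tau|\le\tau_G$ we have $|\hat\I(\tau)-\I(G;\omega_\tau)|\le Cr|\tau|$.
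\end{prop}

\begin{proof}
For $\tau=0$ the complexes coincide. Otherwise choose $G'$, non-degenerate for $\omega_\tau$, with $\|G'-G\|_{C^2}\le r|\tau|$. Its $\omega_\tau$-Hamiltonian vector field differs from $X_G$ by at most $C|\tau|$. By Proposition \ref{reduce},
\[
|\A_{G',\omega_\tau}-\B_\tau|\le Cr|\tau|(1+\|\dot z\|).
\]
Interpolate between these two Lyapunov pairs. The continuation maps in both directions, and the homotopies from their compositions to the identity, are defined by paths $\kappa$ of the kind allowed in Proposition \ref{energy}. They are therefore defined over $\Lambda_{\omega_\tau}$, and raise the filtrations by at most $C(\tau^2+r|\tau|)\le Cr|\tau|$. This is a quasiequivalence.

Add the pair of the zero Hamiltonian as a third vertex. The same proposition then supplies the energy bound for the usual homotopy which shows that continuation takes $[c_a]$ to ${\rm PSS}(a)$ for $(G',\omega_\tau)$. Finally use \eqref{hofer} to pass from $G'$ to $G$.
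\end{proof}

Put $S_j(\tau)=\sum_{i>j}\hat\beta_i(\tau)$ for $j\ge0$, and $S_*(\tau)=S_0(\tau)-\hat\rho(\tau)$. Then
\begin{equation}\label{diff}
\hat\beta_j=S_{j-1}-S_j,\qquad\hat\rho=S_0-S_* .
\end{equation}

\begin{prop}\label{concave}
The functions $S_j$ and $S_*$ are concave and piecewise affine on $[-\tau_G,\tau_G]$. On each affine piece, $\hat\rho$ coincides with $\tau\mapsto\B_\tau(\bar x)$ for some capped orbit $\bar x$, and each nonzero $\hat\beta_j$ coincides with a difference of two such functions.
\end{prop}

\begin{proof}
The minors of $\partial$ are formal series independent of $\tau$, so the rank $m$ of $\partial$ is independent of $\tau$. Give $\bigwedge^i\mathcal C_\tau$ the induced filtration. The wedge products of any orthogonal basis are then orthogonal, and $\ell$ is additive on them. For a linear map $L$ put $\|L\|_\tau=\sup_{v\ne0}(\ell(Lv)-\ell(v))$. Computing in a basis \eqref{svd} gives, for $j<m$,
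\[
S_j(\tau)=-\big\|\textstyle\bigwedge^{m-j}\partial\big\|_\tau,\qquad
S_*(\tau)=-\big\|c_a\wedge\textstyle\bigwedge^m\partial\big\|_\tau .
\]
For $j\geq m$ we have $S_j=0$.

Now compute in the basis of orbits. Each displayed function is a minimum of expressions
\[
\omega_\tau(A)+\sum_{i\in I}\B_\tau(\bar x_i)-\sum_{i\in I'}\B_\tau(\bar x_i),
\]
where $T^A$ runs over the monomials of the matrix entry indexed by $(I',I)$. These expressions are affine in $\tau$, and their index set does not depend on $\tau$. By the finiteness condition at $\pm\tau_G$, only finitely many of them fall below a given level anywhere on the interval. This proves the first assertion.

For the second, every value of $\ell$ on a nonzero chain has the form $\B_\tau(\bar x)$, and there are only countably many capped orbits.
\end{proof}

\begin{cor}\label{crude}
If $\phi_G$ has $N$ fixed points, then $S_j$, $S_*$ and $\hat\I$ are $(CN/\tau_G)$-Lipschitz on $[-\tau_G/2,\tau_G/2]$.
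\end{cor}

\begin{proof}
By Proposition \ref{compare} and \eqref{hofer}, $|\hat\I|\le C$. So the concave functions $S_j$ and $S_*$ are bounded by $CN$ on $[-\tau_G,\tau_G]$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{lip}}\label{sec-main}

Write $\omega'=\omega_\tau$ with $|\alpha|=1$ and $\tau=|\omega'-\omega|$. For Theorems \ref{main} and \ref{lip}(b) we may assume, by \eqref{hofer} and a reparametrization, that $H$ is smooth and vanishes for $t\in[\frac12,1]$.

Corollary \ref{crude} at a single scale $r$ gives slopes of order $r^{1-k-2n}$, which is too weak. We gain a factor $r^k$ by comparing consecutive scales.

\begin{proof}[Proof of Theorem \ref{main}]
Let $r_i=2^{-i}r_0$, and let $G_i$ be given by Proposition \ref{approx} at scale $r_i$. Its variant complexes are defined for $|\tau|\le\tau_i:=cr_i^{k-1}$. By Proposition \ref{compare} and \eqref{hofer}, their invariants satisfy
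\begin{equation}\label{scale}
|\hat\I_i(\tau)-\I(H;\omega_\tau)|\le Cr_i^k\qquad\text{for }|\tau|\le\tau_i .
\end{equation}
Fix one of the functions $S_j$ or $S_*$, and let $S^i$ be its version for $G_i$. At scales $r_i$ and $r_{i-1}$ there are at most $Cr_i^{-2n}$ nonzero bar lengths. Hence \eqref{scale} gives
\[
|S^i-S^{i-1}|\le Cr_i^{k-2n}\qquad\text{on }[-\tau_i,\tau_i].
\]

Let $L_i$ be the Lipschitz constant of $S^i$ on $[-\tau_i/2,\tau_i/2]$. By concavity, the slopes of $S^i$ there lie between the slopes of its chords over $[\tau_i/2,\tau_i]$ and $[-\tau_i,-\tau_i/2]$. Since $k\ge2$, we have $\tau_i\le\tau_{i-1}/2$. So the corresponding chords of $S^{i-1}$ have slope at most $L_{i-1}$ in absolute value. Therefore
\[
L_i\le L_{i-1}+Cr_i^{k-2n}/\tau_i\le L_{i-1}+Cr_i^{1-2n}.
\]
Corollary \ref{crude} gives $L_0\le C$. Summing the geometric series, $L_i\le Cr_i^{1-2n}$. By \eqref{diff} and \eqref{scale},
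\[
|\I(H;\omega_\tau)-\I(H;\omega)|\le Cr_i^k+C|\tau|\,r_i^{1-2n}\qquad\text{for }|\tau|\le\tau_i/2 .
\]
Choose $r_i$ within a factor $2$ of $|\tau|^{1/(k+2n-1)}$. For small $\tau$ this satisfies $|\tau|\le\tau_i/2$, and the estimate follows.

The constants involve $\omega$ only through the taming inequalities and bounds on finitely many derivatives. They do not involve $\Pi$, $a$ or $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
(a) A non-degenerate $H$ is $(r,\delta,1)$-isolated for suitable $r$ and $\delta$. Apply Proposition \ref{compare} and Corollary \ref{crude} with $G=H$.

(b) We have $\alpha=\lambda\omega$ on $H_2^S(M)$ with $|\lambda|\le C$. Apply Proposition \ref{approx} with $k=2$ and with $r$ a large fixed multiple of $|\tau|$, so that $|\tau|\le\tau_G$. As in \eqref{scale}, it suffices to bound the slopes of $\hat\I$.

The quantity $\Theta(\bar x)+\lambda\A_{G,\omega}(\bar x)$ does not depend on the capping. It is bounded, because contractible loops of bounded length have cappings of bounded area. Thus
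\[
\B_\tau(\bar x)=(1+\lambda\tau)\A_{G,\omega}(\bar x)+O(\tau),\qquad
\tfrac{d}{d\tau}\B_\tau(\bar x)=\lambda\A_{G,\omega}(\bar x)+O(1).
\]
Since $\hat\I$ is bounded, the second assertion of Proposition \ref{concave} now bounds its slopes.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec-sharp}

Put $d=2n$. We construct a Hamiltonian whose invariant is carried by an orbit in a region $W$ filled with almost periodic orbits. We show that moving this orbit within $W$ changes the slope of the invariant in $\tau$, and then we move it very far.

\subsection{The base Hamiltonian}
Let $\pi:Y\to S^2$ be an elliptic K3 surface with a section and $24$ nodal fibers, and let $\omega_Y$ be the real part of a holomorphic symplectic form. The fibers are Lagrangian and the nodes are focus-focus singularities. By \cite{Zu,VN}, there are coordinates $(\mu,\nu)$ on the base, centered at any given critical value, such that $\mu$ generates a circle action $R_t$, $t\in\R/\Z$, near the nodal fiber. This action preserves the fibers and is free away from the node, where $\mu$ has a non-degenerate critical point of index $2$.

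The classes that vanish on the fiber form a rational subspace of $H^2(Y;\R)$, and they are represented by forms vanishing near the nodal fibers. After perturbing $\omega_Y$ away from those fibers and rescaling, we may therefore assume that $[\omega_Y]$ is integral. Let $\omega$ be the product form on $M=Y\times\T^{d-4}$. Let $\alpha$ be the pull-back of a closed form on $Y$ whose class is integral and nonzero on the fiber. Constants may now depend on $|\alpha|$. Put $\Pi=\ker[\omega]\cap\ker[\alpha]\subset H_2^S(M)$. For irrational $\tau$, the kernel of $[\omega_\tau]$ is $\Pi$, so the invariants are the usual ones.

Choose a function on $S^2$ whose only critical points are a non-degenerate minimum and maximum, both at regular values of $\pi$. We require it to equal $\mu+{\rm const}$ near each critical value of $\pi$, with distinct constants. Pull it back to $Y$ and perturb it near the two critical tori. We get a Morse function $h_Y$ with critical points of indices $0,1,1,2$ at the bottom, $2,3,3,4$ at the top, and the $24$ nodes in between. We select a node $p$ as follows.
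\begin{itemize}
\item \emph{Case $\I=\rho$.} Since $b_2(Y)=22$, some class $a_Y\in H_2(Y;\K)$ has its minimax value at a node $p$. Put $a=a_Y\times[{\rm pt}]$.
\item \emph{Case $\I=\beta_1$.} Because there is a section, the complement of a regular fiber has $H_1=0$. So the two bars born at the points of index $1$ die at nodes. If the minimum is low enough, the longest finite bar is one of these. Let it be born at $p'$ and die at the node $p$.
\end{itemize}

Let $q$ be a perfect Morse function on $\T^{d-4}$ with minimum $q(w_0)=0$. We also write $p$ and $p'$ for $(p,w_0)$ and $(p',w_0)$. Put $h_0=\ep_0(h_Y-h_Y(p)+q)$ with $\ep_0$ small. In the second case, lower $h_0$ slightly near $p'$ by a product of bump functions, so that the bar from $p'$ to $p$ is strictly the longest.

For small $\ep_0$ the Floer invariants of $h_0$ are the Morse-theoretic ones \cite{HS95,Oh05}. So $v_0:=\I(h_0;\omega)$ equals $h_0(p)=0$, respectively $h_0(p)-h_0(p')$. With generic choices there is $\Delta\in(0,\frac12)$ such that the value at any other critical point, respectively the difference for any other ordered pair of critical points, is at distance at least $\Delta$ from $v_0+\Z$.

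Next we speed up the rotation near the nodal fiber. Let $\chi(\nu)$ be a cut-off equal to $1$ near $0$. For small $\eta>0$, choose $m(\mu)$ supported in $[-\eta,\eta]$, equal to $(1-\ep_0)\mu$ near $0$, with $-\ep_0/2\le m'\le1-\ep_0$. Choose a nondecreasing $\varphi$ that vanishes near $0$, equals the identity on $[\eta,\infty)$, and satisfies $|\varphi^{(i)}|\le C\eta^{1-i}$ for $i\le2$. Then $\|\varphi(q)\|_{C^2}$ is bounded independently of $\eta$. Put
\[
h_1=h_0+\chi(\nu)m(\mu)+\ep_0(\varphi(q)-q),\qquad h=(1-\ep)h_1+\ep h_0\quad(0<\ep<1).
\]
For small $\eta$ we have $\|h-h_0\|_{C^0}\le\Delta/50$.

We claim that the fixed points of $\phi_h$ are exactly the critical points of $h_0$, and that they are non-degenerate. Away from the support of $\chi m$, and in the torus direction, $h$ is $C^2$-small and Morse with the same critical points as $h_0$. Near the nodal fiber, the $Y$-component of $X_h$ is $A_1X_\mu+A_2X_\nu$ with conserved coefficients. Here $0<A_1<1$, $|A_2|\le C\eta$, and $A_2=0$ where $\chi'=0$. If $A_2\neq0$, the time-$A_2$ flow of $X_\nu$ moves the point off its $R$-orbit. If $A_2=0$, the time-one map is $R_{A_1}$, which fixes only the node. This proves the claim. Note that $h=h_0$ at these points.

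Let $W=\{|\mu|,|\nu|,q<\eta'\}$, with $\eta'$ so small that $h_1=\mu$ near $\overline W$. On $W$,
\[
h=\mu+\ep f_0,\qquad f_0=-(1-\ep_0)\mu+\ep_0q .
\]
The function $f_0$ is $R$-invariant. Its only critical point is $p$, which has index $2$ and value $0$. Define a closed $1$-form on $W$ by $\theta(v)=\int_0^1\alpha(DR_tv,X_\mu)\,dt$. The integral of $\theta$ along a path is the $\alpha$-area of the cylinder swept out by the $R$-orbits of its points.

\subsection{The slope of the invariant}
Fix a small $\ep_1\le\Delta/100$. Call a smooth function $F$ on $W$ \emph{admissible} if
\begin{itemize}
\item $F=\ep f_0$ outside a compact set, and $\|F\|_{C^2}<\ep_1$;
\item $F$ has exactly one critical point $p_F$, which is non-degenerate, and $F(p_F)=0$.
\end{itemize}
We take $\ep$ small enough that $\ep f_0$ is admissible. Put
\[
H^F_t=h+(F-\ep f_0)\circ R_{-t}.
\]
On $W$ the flow of $H^F$ is $R_t\circ\phi^t_F$, and elsewhere it is the flow of $h$. For small $\ep_1$ we have $d(\phi_F(x),x)\ge c|dF(x)|$. So $H^F$ is non-degenerate, and its orbits are the constant orbits of $h$ other than $p$, together with $x_F(t)=R_t(p_F)$.

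Suppose that $F$ is joined to $\ep f_0$ by a path of admissible functions. Let $\per(F)$ be the integral of $\theta$ along the resulting path from $p$ to $p_F$. That path caps $x_F$ by a disk of $\alpha$-area $\per(F)$. The action functional of $\mu$ is constant on the connected family of $R$-orbits, so this capped orbit has action $F(p_F)=0=h_0(p)$.

For a small constant $r$, fixed in the next proof, put
\[
\delta(F)=\min\big(r,\ \inf\{|dF(x)|\mid x\in W,\ d(x,p_F)\ge r/2\}\big).
\]

\begin{prop}\label{slope}
There are $c_0,C_0>0$ such that for all such $F$ and all $0<\tau\le c_0\delta(F)$,
\[
\big|\I(H^F;\omega_\tau)-\I(H^F;\omega)+\tau\per(F)\big|\le C_0\tau .
\]
\end{prop}

\begin{proof}
The Hamiltonians $H^F$ are uniformly $C^2$-bounded and have a fixed number of orbits. For small $r$ they are $(r,c\delta(F),1)$-isolated. By Corollary \ref{crude}, $\hat\I$ is $(C/\delta(F))$-Lipschitz for $|\tau|\le c\delta(F)$. By \eqref{hofer}, $|\hat\I(0)-v_0|\le\Delta/10$.

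Let $l(\tau)$ be the affine function given by a piece of $\hat\I$ that meets $[0,c_0\delta(F)]$. For small $c_0$, the Lipschitz bound gives $|l(0)-v_0|\le\Delta/5$. By Proposition \ref{concave}, $l(0)$ is an action of $H^F$, respectively a difference of two actions. Since $[\omega]$ is integral, the choice of $\Delta$ forces $l(0)=v_0$. It also forces the orbits involved to be $x_F$, respectively $x_F$ and $p'$.

All these pieces pass through $(0,v_0)$, so by continuity there is only one. Its slope is $-\per(F)-m_F+O(r)$, where the integer $m_F$ is the $\alpha$-area of a recapping. Proposition \ref{compare} now gives
\[
\Big|\frac{\I(H^F;\omega_\tau)-v_0}\tau+\per(F)+m_F\Big|\le Cr\qquad\text{for }0<\tau\le c_0\delta(F),
\]
with $C$ independent of $r$. Choose $r$ so that $Cr\le\frac14$.

Along a path of admissible functions, $\delta(F)$ is bounded below. Fix a sufficiently small $\tau$. Then $\I(H^F;\omega_\tau)$ and $\per(F)$ vary continuously along the path, so $m_F$ is constant. Take $C_0=|m_{\ep f_0}|+1$.
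\end{proof}

\subsection{Moving a saddle}
Let $U\subset W$ be open. Call $(U,f)$ \emph{winding} if
\begin{itemize}
\item $f$ has exactly one critical point $p_f$ in $U$, non-degenerate, of index $2$ and value $0$;
\item a component $\Sigma$ of $U\cap f^{-1}(0)\setminus\{p_f\}$ that accumulates at $p_f$ contains a loop on which $\theta$ has nonzero period.
\end{itemize}
The pair $(W,f_0)$ is winding. Indeed, take a loop in a regular fiber in $\{\mu=0\}\times\{w_0\}$ that meets each $R$-orbit once. Its period is, up to sign, the $\alpha$-area of the fiber.

\begin{lemma}\label{maze}
Let $(U,f)$ be winding. There is a compact set $K\subset U$ and, for all large integers $N$, a function $f_N=f\circ\Psi_N$, where $\Psi_N$ is isotopic to the identity through diffeomorphisms supported in $K$, such that:
\begin{itemize}
\item[(a)] $\|f_N\|_{C^j(K)}\le C_jN^j$ for all $j$;
\item[(b)] $|df_N(x)|\ge cN^{1-d}\min(1,d(x,p_{f_N}))$ on $K$;
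\item[(c)] the integral of $\theta$ along the track of the critical point is at least $cN^{d-1}$ in absolute value.
\end{itemize}
The constants depend on $(U,f)$ but not on $N$.
\end{lemma}

\begin{proof}
By the Morse lemma, $f=sy_1+Q(y')$ in a chart containing $[-2,2]\times\{|y|\le c\}$. Here $y=(y_1,y')\in\R\times\R^{d-2}$, and $Q$ is a non-degenerate quadratic form. The punctured zero cone is connected, since the index is $2$ and $d\ge4$. So the ray $\{y=0,\ s>0\}$ lies in $\Sigma$.

Take an embedded loop in $\Sigma$ of nonzero period, away from the chart. Its tubular neighborhood $S^1\times D^{d-2}\subset\Sigma$ contains a torus $\T^{d-2}=S^1\times\T^{d-3}$, on which only the first circle has nonzero period. This torus has a neighborhood $V=\T^{d-2}\times D^2$ in $U$ on which $f=c_1u\sin\vartheta$, where $(u,\vartheta)$ are polar coordinates on $D^2$. Prolong the ray by an embedded arc in $\Sigma$ that ends on the outer torus $\{u=1,\vartheta=0\}$ and is otherwise disjoint from $V$. Let $K$ be a compact neighborhood of the chart, the arc and $V$.

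\emph{Step 1: a large sheet.} Let $\chi_1(u)$ be nonincreasing, equal to $1$ for $u\le\frac12$ and to $0$ for $u\ge\frac34$. Twisting the disk replaces $f$ on $V$ by
\[
f^1=c_1u\sin(\vartheta+N\chi_1(u)).
\]
Then $\|f^1\|_{C^j}\le C_jN^j$ and $|df^1|\ge c/N$ on $V$. On the spiral strip $\{u\ge\frac13,\ |\vartheta+N\chi_1(u)|<\frac1{10}\}$, regard $\vartheta$ as real-valued and put $\zeta=1-u-\vartheta$. All derivatives of $\zeta$ are bounded independently of $N$.

The Jacobian of $(\zeta,f^1)$ with respect to $(u,\vartheta)$ has absolute value at least $c(1+N|\chi_1'|)$. The entries of the Jacobian matrix are at most $C(1+N|\chi_1'|)$, so its inverse is bounded. Along each level $\{f^1=v\}$ with $|v|\le c$, the function $\zeta$ is monotone in $u$ and varies by more than $N$. After shifting $\zeta$, the functions $(x,\zeta,f^1)$, with $x\in\T^{d-2}$, are therefore coordinates on a box $\T^{d-2}\times[0,N]\times[-c,c]$. Near $\zeta=0$ the box does not depend on $N$.

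On the part $\frac12\le s\le2$ of the Morse chart, $(s,y',f)$ are coordinates. Join these two product structures along the arc, using a fixed vector field on which $df=1$. We obtain an embedding
\[
\Phi:\Sigma_N\times[-c,c]\to K,\qquad f^1\circ\Phi(\cdot,v)=v,
\]
where $\Sigma_N$ is the union of $\T^{d-2}\times[0,N]$ and a fixed neighborhood of the prolonged ray. Give $\Sigma_N$ a metric that is Euclidean in the coordinates $(s,y')$ and $(x,\zeta)$, and independent of $N$ in between. Then $\|D\Phi\|\le C$, and all derivatives of the $\Sigma_N$-component of $\Phi^{-1}$ are bounded independently of $N$.

\emph{Step 2: a long tube.} Put $L=N^{d-1}/2$. In $\T^{d-2}\times[0,N]$ consider the helix
\[
s\mapsto\big(s,\ s/N,\ \dots,\ s/N^{d-3};\ \zeta_0+s/N^{d-2}\big),\qquad 0\le s\le L,
\]
with $\zeta_0>0$ small and fixed. Suppose that two of its points, with parameters differing by $D$, are within $1/(4N)$ in every coordinate. Reading the coordinates from last to first gives $|D|/N^i<1/(4N)$ for $i=d-2,\dots,0$. In particular $|D|<1/(4N)$.

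Bend the initial stretch of the helix downward in $\zeta$, which only increases differences of $\zeta$, and attach it to the prolonged ray. After a bounded shift of the parameter we get a curve $\gamma:[\frac12,L]\to\Sigma_N$ that is the ray for $s\le2$. Its speed is bounded below, all its derivatives are bounded, and $d(\gamma(s),\gamma(s'))\ge c\min(|s-s'|,1/N)$, uniformly in $N$. So its normal tube of radius $c/N$ is embedded. Let $e_i(s)$ be a parallel normal frame extending the coordinate frame along the ray.

Choose $\lambda(s)\in[1/N,1]$, equal to $1$ for $s\le1$ and to $1/N$ for $s\ge2$. Choose $g:[-2,L]\to[-2,2]$ with $g(s)=s$ for $s\le1$ and $g'\ge c/L$. Both can be taken with all derivatives bounded uniformly in $N$. For $|y|\le c$, define $e(s,y)$ to be the Morse chart if $s\le1$, and
\[
e(s,y)=\Phi\Big(\exp_{\gamma(s)}\big(\lambda(s)\textstyle\sum_iy_i'e_i(s)\big),\ g(s)y_1+Q(y')\Big)\qquad\text{if }s\ge\tfrac12 .
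\]
The two definitions agree on the overlap. The map $e$ is an embedding, $\|De\|\le C$, and
\[
f^1\circ e=g(s)y_1+Q(y').
\]
The $j$-th derivatives of $e^{-1}$ are $O(N^j)$. Indeed, for $s\geq1$ the tubular coordinates $s$ and $\lambda(s)y'$ have bounded derivatives, $\lambda\ge1/N$, and $y_1=(f^1-Q(y'))/g(s)$.

\emph{Step 3: sliding the saddle.} Choose $\hat g:[-2,L]\to[-2,2]$ with uniformly bounded derivatives, equal to $g$ near both endpoints, with $\hat g'\ge c/L$ and $\hat g(L/2)=0$. Let $\chi_2(y)\in[0,1]$ be a fixed bump function supported in $\{|y|<c\}$ and equal to $1$ near $0$. Put $f_N=f^1$ outside the tube, and
\[
f_N\circ e=\big((1-\chi_2(y))g(s)+\chi_2(y)\hat g(s)\big)y_1+Q(y').
\]
The coefficient of $y_1$ is strictly increasing in $s$. So $f_N$ is the composition of $f^1$ with a diffeomorphism $(s,y)\mapsto(s',y)$ supported in the tube. Interpolating linearly from $g$ to $\hat g$ gives an isotopy, during which the critical point travels along the core from $s=0$ to $s=L/2$. It winds $L/2-O(1)$ times around the first circle of $V$. This proves (c), and (a) follows from the bounds on $e^{-1}$.

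For (b), in the coordinates of the tube we have
\[
|\partial_sf_N|\ge c|y_1|/L,\qquad|\partial_{y'}f_N|\ge c|y'|-C|y_1| .
\]
Where $\chi_2=1$, we also have $|\partial_{y_1}f_N|=|\hat g(s)|\ge c|s-L/2|/L$. So the gradient in these coordinates is at least $(c/L)\min(1,|y|+|s-L/2|)$. Since $\|De\|\le C$, this gives (b) in the tube. On the rest of $K$ we have $|df_N|=|df^1|\ge c/N$.
\end{proof}

To repeat this construction at finer scales, we need to flatten the result.

\begin{lemma}\label{flat}
In the setting of Lemma \ref{maze}, let $g=f$ or $g=f_N$. For every small $\eta>0$ there is a function $\tilde g$, equal to $g$ outside a compact subset $K'\subset U$ independent of $N$, such that:
\begin{itemize}
\item[(a)] $|\tilde g-g|\le\eta$, and $\|\tilde f_N\|_{C^j(K')}\le C_{j,\eta}N^j$;
\item[(b)] $\tilde g=0$ on an open set $U^+\subset K'$ for which $(U^+,g)$ is winding;
\item[(c)] $|d((1-\sigma)\tilde g+\sigma g)|\ge c\sigma|dg|$ for all $0<\sigma\le1$.
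\end{itemize}
\end{lemma}

\begin{proof}
Let $\varrho:U\to[0,\infty)$ be smooth and proper. Choose an interval $[b_1,b_2]$ of regular values of its restriction to $f^{-1}(0)$, with $K\subset\{\varrho<b_1\}$. For small $\eta$, the differentials $d\varrho$ and $dg=df$ are independent on the compact set $\{b_1\le\varrho\le b_2,\ |g|\le\eta\}$.

Let $\chi_3(\varrho)\in[0,1]$ equal $1$ for $\varrho\le b_1$ and $0$ for $\varrho\ge b_2$. Let $\psi$ be supported in $[-1,1]$, equal to the identity on $[-\frac12,\frac12]$, with $|\psi|\le1$ and $\psi'\le1$. Put
\[
\tilde g=g-\eta\,\chi_3(\varrho)\,\psi(g/\eta),\qquad U^+=\{\varrho<b_1,\ |g|<\eta/2\}.
\]
Part (a) is clear. Part (b) holds because $U^+$ contains $K\cap g^{-1}(0)$, and $\Psi_N$ is isotopic to the identity within $K$. In (c), the differential is a combination of $dg$ and $d\varrho$. The coefficient of $dg$ is $1-(1-\sigma)\chi_3\psi'\ge\sigma$, and the coefficient of $d\varrho$ vanishes outside the compact set above.
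\end{proof}

\subsection{Conclusion of the proof}
Call a triple $(P,f,U)$, where $P$ and $f$ are functions on $W$, a \emph{state} if:
\begin{itemize}
\item $f$ is joined to $\ep f_0$ by a path of admissible functions;
\item $P=\ep f_0$ outside a compact set, and $\|P\|_{C^2}<\ep_1$;
\item $(U,f)$ is winding, and $P=0$ on $U$;
\item $|d((1-\sigma)P+\sigma f)|\ge c\sigma|df|$ for some $c>0$ and all $0<\sigma\le1$.
\end{itemize}
Apply Lemma \ref{flat} to $(W,f_0)$. This involves no choice depending on $\ep$, so we may now fix $\ep$ so small that $(\ep\tilde f_0,\ep f_0,U^+)$ is a state.

Given a state and a finite $k\ge2$, apply Lemmas \ref{maze} and \ref{flat} to $(U,f)$, and extend $f_N$ and $\tilde f_N$ by $f$ outside $U$. For small $\kappa>0$ put
\[
\sigma=\kappa N^{-k},\qquad f^+=(1-\sigma)P+\sigma f_N,\qquad P^+=(1-\sigma)P+\sigma\tilde f_N .
\]
Then $\|f^+-P\|_{C^k}$ and $\|P^+-P\|_{C^k}$ are at most $C_\eta\kappa$, uniformly in $N$.

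For small $\kappa$, the triple $(P^+,f^+,U^+)$ is again a state. Indeed, on $U$ the pair $(P^+,f^+)$ is $\sigma(\tilde f_N,f_N)$, and outside $U$ both functions equal $(1-\sigma)P+\sigma f$. To join $f$ to $f^+$ through admissible functions, first decrease $\sigma'$ in $(1-\sigma')P+\sigma'f$ from $1$ to a very small value. Then follow the isotopy from $f$ to $f_N$, and finally increase $\sigma'$ to $\sigma$.

By Lemma \ref{maze} and the last condition on a state, for large $N$,
\[
|\per(f^+)|\ge cN^{d-1},\qquad\delta(f^+)\ge c\sigma N^{1-d},
\]
with $c$ depending only on the given state. Choose an irrational $\tau^+\le c_0\delta(f^+)$ comparable to $\sigma N^{1-d}$. By Proposition \ref{slope}, for large $N$, both
\begin{equation}\label{gain}
|\I(H^{f^+};\omega_{\tau^+})-\I(H^{f^+};\omega)|\quad\text{and}\quad
|\I(H^{f^+};\omega_{\tau^+})-\I(H^{f^+};\omega_{\tau^+/2})|
\end{equation}
are at least $D^+:=c_2\sigma$, where $c_2$ depends only on the given state.

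We now make the choices in the following order.
\begin{enumerate}
\item Take $\eta\le c_2/100$, so that $\|P^+-f^+\|_{C^0}\le D^+/100$.
\item Take $\kappa$ so small that $\|P^+-P\|_{C^k}$ is below any prescribed bound.
\item Take $N$ large. Since $\tau^+$ is comparable to $\kappa N^{-(k+d-1)}$, we have $D^+\ge c_\kappa(\tau^+)^{k/(k+d-1)}$ with $c_\kappa$ independent of $N$. So we can make $\tau^+$ arbitrarily small and $D^+/\varpi(\tau^+)$ arbitrarily large.
\end{enumerate}

Iterate this step. If $k=\infty$, use the value $i+2$ in place of $k$ at the $i$-th step. We obtain states $(P_i,f^{(i)},U_i)$ and numbers $\tau_i\to0$ and $D_i\ge i\,\varpi(\tau_i)$, for $i\geq1$, such that
\[
\|P_{i+1}-P_i\|_{C^k}\le2^{-i}\min(1,D_1,\dots,D_i)/100 ,
\]
again with $i+2$ in place of $k=\infty$. Then $P_i$ converges in $C^k$ to a function $P_\infty$, equal to $\ep f_0$ outside a compact subset of $W$, and $\|P_\infty-f^{(i)}\|_{C^0}\le D_i/50$.

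Put $H_t=h+(P_\infty-\ep f_0)\circ R_{-t}$. By \eqref{hofer}, the two differences \eqref{gain} at $\tau_i$, with $H$ in place of $H^{f^{(i)}}$, are at least $D_i/2\ge i\,\varpi(\tau_i)/2$. Both $\tau_i$ and $\tau_i/2$ are irrational, so the second difference involves the usual invariants. This proves Theorem \ref{sharp}.\qed

\end{document}
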